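\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trn}[1]{\Vert #1\Vert_{\mathrm{tr}}}

\begin{document}

\title{On bimodule projections of small norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katavolos and Paulsen that a
normal masa-bimodule idempotent of norm less than $2/\sqrt{3}$ is a
contraction whose range is a direct sum of full corners. The proof needs
neither complete boundedness nor any factorization theorem. We show that
the rows of the kernel of one trace class operator have an orthogonal
essential range, and read off the corners from it.
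\end{abstract}

\maketitle

\section{Introduction}

Let $\cl D$ be a masa on a separable Hilbert space $\cl H$, and let $P$ be
a non-zero w*-continuous idempotent $\cl D$-bimodule map on $B(\cl H)$,
with range $\cl M$. For contractive $P$, Solel \cite{sol} used the theory
of J*-algebras to show that $\cl M\cl M^*\cl M\subseteq\cl M$. For totally
atomic $\cl D$, Livshits \cite{liv} showed that $\|P\|<2/\sqrt3$ forces
$\|P\|=1$.

Katavolos and Paulsen \cite[Theorem 10]{kp} obtained a common extension of
these results. For every $\cl D$, if $\|P\|<2/\sqrt3$, then the symbol of
$P$ is the characteristic function of a countable union of Borel rectangles
with disjoint sides, $\cl M$ is the sum of the corresponding corners of
$B(\cl H)$, and $\|P\|=1$. Levene \cite{lev} later built on their work to
find further gaps in the set of norms of such maps.

The difficulty lies in the non-atomic case, where one cannot test $P$ at
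individual points. The proof in \cite{kp}, which is the simplest earlier one
known to us, overcomes this in several stages. By a theorem of Smith
\cite{smi}, $P$ is completely bounded with the same norm. A theorem of
Haagerup \cite{haa} then gives a symbol $\langle f(s),g(t)\rangle$ with
control of the norms of $f$ and $g$. A calculus modulo marginally null sets
shows that this symbol is idempotent pointwise, so that a combinatorial
``3 of 4'' lemma applies. Finally, an argument of Arveson \cite{arv} shows
that the resulting rectangles are Borel and countable in number.

We give a proof that needs only trace class duality and Fubini's theorem.
The predual of $P$ sends the constant kernel $1$ to a zero-one kernel
$\phi$, which determines $P$. We regard the rows $\phi(s,\cdot)$ as vectors
in $\cl H$. A $2\times2$ computation shows that their essential range is an
orthogonal set. This set is therefore countable, and the rectangles are
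obtained by collecting equal rows. They are Borel by construction, and it
is enough to know $\phi$ almost everywhere.

The ingredients have precedents. The $2\times 2$ obstruction is due to
Livshits \cite{liv}. Viewing Schur multipliers as multipliers of trace class
kernels is standard; see \cite{pel} and \cite[Section 2]{tt}. Lafforgue and
de la Salle \cite[Section 1]{ls} bound multiplier norms from below by
averaging over rectangles. The essential range of the rows is borrowed from
the construction of pure graphons by Lov\'asz and Szegedy
\cite[Theorem 3.1]{lsz}. Our contribution is to use it in place of the
factorization of the symbol. Everything we need from these sources is
proved below.

Section 2 contains the $2\times2$ computation, and Section 3 the proof of
the theorem. In the last section we check, for completeness, that the symbol
in the sense of \cite{kp} is well defined.

\section{The Discrete Case}

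Write $\trn{\cdot}$ for the trace norm. The constant $2/\sqrt3$ comes from
the equalities
\begin{equation}\label{two}
\left\Vert\begin{pmatrix}2&\sqrt2\\ \sqrt2&1\end{pmatrix}
\right\Vert_{\mathrm{tr}}=3,
\qquad
\left\Vert\begin{pmatrix}2&\sqrt2\\ \sqrt2&0\end{pmatrix}
\right\Vert_{\mathrm{tr}}=2\sqrt3 ,
\end{equation}
which hold because these symmetric matrices have eigenvalues $3,0$ and
$1\pm\sqrt3$, respectively.

When $\cl D=\ell^\infty$, the predual of $P$ multiplies trace class matrices
entrywise by a zero-one matrix. If two rows of that matrix overlap without
being equal, then up to order it has the submatrix
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and \eqref{two}
gives $\|P\|\ge2/\sqrt3$. So for smaller norms any two rows are equal or
orthogonal, and collecting equal rows displays the rectangles. This is the
form of the discrete argument of \cite{liv,kp} that we shall imitate.

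\section{The General Case}

As in \cite{kp}, take $\cl H=L^2(X,\mu)$ and $\cl D=L^\infty(X,\mu)$, where
$\mu$ is a finite measure on a standard Borel space $X$. We identify each
operator $k$ in the trace class $\cl C_1$ with its kernel in
$L^2(X\times X)$, so that $\|k\|_{L^2}\le\trn{k}$. The rank one kernel
$(f\otimes g)(s,t)=f(s)g(t)$ has trace norm $\|f\|\|g\|$.

Let $P$ be a w*-continuous idempotent $\cl D$-bimodule map on $B(\cl H)$,
and let $Q:\cl C_1\to\cl C_1$ be its predual, defined by
\[
\tr(P(T)k^*)=\tr(TQ(k)^*)\qquad(T\in B(\cl H),\ k\in\cl C_1).
\]
Then $Q$ is also an idempotent $\cl D$-bimodule map, and $\|Q\|=\|P\|$.

\begin{lemma}\label{kernel}
Let $\phi=Q(1\otimes1)$. Then $Q(k)=\phi k$ (pointwise product) for every
$k\in\cl C_1$, and $\phi^2=\phi$ almost everywhere.
\end{lemma}

\begin{proof}
For bounded $f$ and $g$, the module property gives
$Q(f\otimes g)=(f\otimes g)\phi$. These kernels span a dense subspace of
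$\cl C_1$. By the Cauchy--Schwarz inequality, both $k\mapsto Q(k)$ and
$k\mapsto\phi k$ are continuous from $\cl C_1$ to $L^1(X\times X)$, so they
coincide. In particular, $\phi=Q(\phi)=\phi^2$.
\end{proof}

\begin{defn}
Let $r$ be a Borel map from $X$ to a separable Hilbert space. Its
{\bf essential range} $R(r)$ is the set of vectors $h$ such that
$\{s:\|r(s)-h\|<\varepsilon\}$ has positive measure for every
$\varepsilon>0$.
\end{defn}

Note that $r(s)\in R(r)$ for almost every $s$. Indeed, the complement of
$R(r)$ is covered by open balls with null preimage, and by separability
countably many of them suffice.

Choose a Borel representative of $\phi$ with values in $\{0,1\}$, and from
now on let $r(s)=\phi(s,\cdot)\in\cl H$. By Fubini's theorem
$s\mapsto\|r(s)-h\|$ is Borel for each $h\in\cl H$, so $r$ is Borel. Each
element of $R(r)$ is an $L^2$-limit of characteristic functions, and hence
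is itself a characteristic function.

\begin{lemma}\label{rows}
If $\|P\|<2/\sqrt3$, then distinct elements of $R(r)$ are orthogonal.
\end{lemma}

\begin{proof}
Suppose that $\chi_{A_1},\chi_{A_2}\in R(r)$ are distinct and not
orthogonal. After exchanging them if necessary, both $V_1=A_1\cap A_2$ and
$V_2=A_1\setminus A_2$ have positive measure. The sets
\[
U_i=\{s:\|r(s)-\chi_{A_i}\|<\varepsilon\}\qquad(i=1,2)
\]
have positive measure, and are disjoint for small $\varepsilon>0$. Let
$a_{ij}$ be the mean of $\phi$ over $U_i\times V_j$. By the Cauchy--Schwarz
inequality, $a_{ij}$ is within $\varepsilon\mu(V_j)^{-1/2}$ of the mean of
$\chi_{A_i}$ over $V_j$. Thus
$(a_{ij})\to\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ as
$\varepsilon\to0$.

Normalize $\chi_{U_i}$ and $\chi_{V_j}$ to obtain orthonormal pairs
$u_1,u_2$ and $v_1,v_2$, and put
\[
k=(\sqrt2\,u_1+u_2)\otimes(\sqrt2\,v_1+v_2),\qquad\text{so that }\trn{k}=3.
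\]
Since $Q(k)=\phi k$, the compression of $Q(k)$ to these pairs is
\[
\big(\langle Q(k)v_j,u_i\rangle\big)_{i,j}=
\begin{pmatrix}2a_{11}&\sqrt2\,a_{12}\\ \sqrt2\,a_{21}&a_{22}\end{pmatrix}.
\]
Its trace norm is at most $\trn{Q(k)}\le3\|P\|$, and by \eqref{two} it tends
to $2\sqrt3$ as $\varepsilon\to0$. Hence $\|P\|\ge2/\sqrt3$, a
contradiction.
\end{proof}

To state the theorem we recall the terminology of \cite{kp}. Two functions
on $X\times X$ are equal {\bf marginally almost everywhere} if they agree on
$X_1\times X_1$ for some set $X_1$ of full measure. If
$\Phi(T)=\sum_nf_nTg_n$, where $(f_n)$ and $(g_n)$ are bounded Borel maps
from $X$ to $\ell^2$, then the {\bf symbol} $\Gamma(\Phi)$ is the function
$\sum_nf_n(s)g_n(t)$, taken up to this equivalence.

\begin{theorem}[Katavolos--Paulsen]\label{main}
Let $P$ be a non-zero w*-continuous idempotent $\cl D$-bimodule map on
$B(\cl H)$ with range $\cl M$, and suppose that $\|P\|<2/\sqrt3$. Then there
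are countable families $\{I_m\}$ and $\{J_m\}$, each consisting of pairwise
disjoint Borel subsets of $X$, such that
\begin{equation}\label{form}
P(T)=\sum_m\chi_{I_m}T\chi_{J_m}\qquad(T\in B(\cl H)),
\end{equation}
the series converging strongly. Moreover:
\begin{enumerate}
\item[(i)] $\Gamma(P)=\chi_E$, where $E=\bigcup_mI_m\times J_m$;
\item[(ii)] $\cl M$ is the w*-closed sum
$\sum_m\chi_{I_m}B(\cl H)\chi_{J_m}$, and
$\cl M\cl M^*\cl M\subseteq\cl M$;
\item[(iii)] $\|P\|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{rows} and the separability of $\cl H$, the non-zero elements
of $R(r)$ form a countable family $\{\chi_{J_m}\}$, and we may choose the
Borel sets $J_m$ to be disjoint. The sets $I_m=\{s:r(s)=\chi_{J_m}\}$ are
Borel and disjoint. Since $r(s)\in R(r)$ for almost every $s$, Fubini's
theorem gives $\phi=\chi_E$ almost everywhere.

For $\xi,\eta\in\cl H$, Lemma \ref{kernel} now gives
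\[
Q(\eta\otimes\bar\xi)=\sum_m(\chi_{I_m}\eta)\otimes(\chi_{J_m}\bar\xi),
\]
where the series converges in trace norm by the Cauchy--Schwarz inequality.
Pairing with $T$, we find that
$\langle P(T)\xi,\eta\rangle
=\sum_m\langle\chi_{I_m}T\chi_{J_m}\xi,\eta\rangle$.
The vectors $\chi_{I_m}T\chi_{J_m}\xi$ are orthogonal, and their squared
norms add up to at most $\|T\|^2\|\xi\|^2$. This proves \eqref{form}, and
also (iii), since a non-zero idempotent has norm at least $1$.

Statement (i) and the description of $\cl M$ are read off from \eqref{form}.
Finally, each $A\in\cl M$ satisfies $\chi_{I_m}A=A\chi_{J_m}$ and
$A=\sum_mA\chi_{J_m}$. So for $A,B,C\in\cl M$ we have
$P(AB^*C)=\sum_mAB^*C\chi_{J_m}=AB^*C$.
\end{proof}

\section{Uniqueness of the Symbol}

The notation $\Gamma(P)$ presupposes that the symbol does not depend on the
series used to represent $P$. This is \cite[Theorem 7]{kp}, and it plays no
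part in the proof of \eqref{form}, (ii) or (iii). We include a variant of
the argument given there, so that (i) also rests on nothing from \cite{kp}.
By subtracting two representations, it suffices to consider the zero map.

\begin{prop}
Let $f=(f_n)$ and $g=(g_n)$ be bounded Borel maps from $X$ to $\ell^2$ with
$\sum_nf_nTg_n=0$ for all $T\in B(\cl H)$. Then
$\theta(s,t)=\sum_nf_n(s)g_n(t)$ vanishes marginally almost everywhere.
\end{prop}

\begin{proof}
Taking $T=1\otimes1$ and using dominated convergence, we see that $\theta$
has integral zero over every Borel rectangle. Hence $\theta=0$ almost
everywhere. If $\sum_nx_ny_n\ne0$ for some $x\in R(f)$ and $y\in R(g)$, then
by continuity $\theta$ would be non-zero throughout a rectangle of positive
measure. So $\theta(s,t)=0$ whenever $f(s)\in R(f)$ and $g(t)\in R(g)$, and
each of these two conditions holds on a set of full measure.
\end{proof}

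\end{document}
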